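\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\let\mathcal\mathscr
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\begin{document}

\title[The effective Cartan-Tanaka connection by hand]{The effective
Cartan-Tanaka connection\\ of a $\mathcal C^6$ hypersurface
$M^3\subset\C^2$, computed by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Condensed Statement of the Theorem}

\begin{Theorem}[Aghasi, Merker, Sabzevari \cite{AMS}]\label{main}
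In coordinates $(z,w)=(x+iy,u+iv)$, let $M^3\subset\C^2$ be the graph
$v=\varphi(x,y,u)=x^2+y^2+{\rm O}(3)$ of a $\mathcal C^6$ function near
the origin. Write $x_1=x$, $x_2=y$, and put
\begin{gather*}
\Delta=1+\varphi_u^2,\qquad
\Lambda_1=\varphi_y-\varphi_x\varphi_u,\qquad
\Lambda_2=-\varphi_x-\varphi_y\varphi_u,\\
H_k=\partial_{x_k}+\tfrac{\Lambda_k}{\Delta}\,\partial_u,\qquad
T=\tfrac14[H_1,H_2],\\
\Upsilon=-\Delta(\varphi_{xx}+\varphi_{yy})-2\Lambda_1\varphi_{xu}
-2\Lambda_2\varphi_{yu}-(\varphi_x^2+\varphi_y^2)\varphi_{uu},\\
A_k=\Delta^2\Upsilon_{x_k}
+\Delta(-2\Delta_{x_k}\Upsilon+\Lambda_k\Upsilon_u-\Upsilon\Lambda_{k,u})
-\Lambda_k\Upsilon\Delta_u,\qquad
\Phi_k=\frac{A_k}{\Delta^2\Upsilon}.
\end{gather*}

\noindent{\bf (A) The frame.} One has
$T=\frac{\Upsilon}{4\Delta^2}\partial_u$, the fields $H_1,H_2,T$ form a
frame near $0$, and $[H_k,T]=\Phi_kT$. More generally, for
$1\leqslant m\leqslant4$,
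\begin{align*}
[H_{k_m},\dots[H_{k_1},T]\dots]
&=\big((H_{k_m}+\Phi_{k_m})\cdots(H_{k_2}+\Phi_{k_2})\Phi_{k_1}\big)\,T,\\
H_{k_m}\cdots H_{k_2}\Phi_{k_1}&=A_{k_1\dots k_m}/(\Delta^2\Upsilon)^m,
\end{align*}
where the numerator that follows $A=A_{k_1\dots k_m}$ is
\[
A_{k_1\dots k_mk}=\Delta^2(\Upsilon A_{x_k}-m\Upsilon_{x_k}A)
+\Delta(-2m\Delta_{x_k}\Upsilon A+\Upsilon\Lambda_kA_u
-m\Upsilon_u\Lambda_kA)-2m\Delta_u\Upsilon\Lambda_kA.
\]
Moreover $H_2\Phi_1=H_1\Phi_2$ and, with $U_k=[H_1,H_2]\Phi_k$, these
four expressions vanish:
\begin{align*}
{\rm I}&=-H_1H_2H_1\Phi_2+2H_2H_1H_1\Phi_2-H_2H_2H_1\Phi_1-\Phi_2U_1,\\
{\rm II}&=-H_2H_1H_1\Phi_2+2H_1H_2H_1\Phi_2-H_1H_1H_2\Phi_2+\Phi_1U_2,\\
{\rm III}&=-H_1H_1H_1\Phi_2+2H_1H_2H_1\Phi_1-H_2H_1H_1\Phi_1+\Phi_1U_1,\\
{\rm IV}&=H_2H_2H_1\Phi_2-2H_2H_1H_2\Phi_2+H_1H_2H_2\Phi_2+\Phi_2U_2.
\end{align*}

\noindent{\bf (B) The model.} The local or global holomorphic vector
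fields whose real part is tangent to $\mathbb H^3=\{v=|z|^2\}$ form a
graded real Lie algebra $\g=\g_{-2}\oplus\dots\oplus\g_2$ with basis
\begin{align*}
\g_{-2}&:\ {\sf t}=\partial_w,&
\g_{-1}&:\ {\sf h}_1=\partial_z+2iz\partial_w,\quad
{\sf h}_2=i\partial_z+2z\partial_w,\\
\g_2&:\ {\sf j}=zw\partial_z+w^2\partial_w,&
\g_0&:\ {\sf d}=z\partial_z+2w\partial_w,\quad{\sf r}=iz\partial_z,
\end{align*}
\[
\g_1:\ {\sf i}_1=(w+2iz^2)\partial_z+2izw\partial_w,\quad
{\sf i}_2=(iw+2z^2)\partial_z+2zw\partial_w,
\]
and with brackets
\[
\begin{array}{c|ccccccc}
&{\sf h}_1&{\sf h}_2&{\sf d}&{\sf r}&{\sf i}_1&{\sf i}_2&{\sf j}\\ \hline
{\sf t}&0&0&2{\sf t}&0&{\sf h}_1&{\sf h}_2&{\sf d}\\
{\sf h}_1&&4{\sf t}&{\sf h}_1&{\sf h}_2&6{\sf r}&2{\sf d}&{\sf i}_1\\
{\sf h}_2&&&{\sf h}_2&-{\sf h}_1&-2{\sf d}&6{\sf r}&{\sf i}_2\\
{\sf d}&&&&0&{\sf i}_1&{\sf i}_2&2{\sf j}\\
{\sf r}&&&&&-{\sf i}_2&{\sf i}_1&0\\
{\sf i}_1&&&&&&4{\sf j}&0\\
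{\sf i}_2&&&&&&&0
\end{array}
\]

\noindent{\bf (C) The connection.} The subalgebra
$\g_0\oplus\g_1\oplus\g_2$ is the Lie algebra of a group $H$ with
coordinates $(a,b,c,d,e)$, $c^2+d^2\ne0$, and left-invariant fields
\begin{gather*}
D=-a\partial_a-b\partial_b-c\partial_c-d\partial_d-2e\partial_e,\qquad
R=-b\partial_a+a\partial_b+d\partial_c-c\partial_d,\\
I_1=\partial_a-b\partial_e,\qquad I_2=\partial_b+a\partial_e,\qquad
J=\tfrac12\partial_e.
\end{gather*}
On $\mathcal P=M\times H$ there is a regular, normal Cartan connection
$\omega\colon T\mathcal P\to\g$ adapted to $M$ {\rm(\S\ref{defs})}. It is
unique up to a unique bundle automorphism over the identity of $M$.
To describe it, put
\begin{gather}
L=\tfrac12(H_1-iH_2),\qquad P=\tfrac12(\Phi_1-i\Phi_2),\qquad
\nabla=L-P,\qquad\ov\nabla=\ov L-\ov P,\notag\\
\label{KBCE}
K=\tfrac18\ov LP,\qquad B=\tfrac13\ov\nabla K-\tfrac i6T\ov P,\qquad
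C=\tfrac13(TP+i\nabla K),\qquad E=K^2+\Im\nabla\ov C,\\
\lambda=c+id,\qquad\mu=a+ib,\qquad\nu=2e+i|\mu|^2,\notag\\
P_\lambda=\lambda P,\quad K_\lambda=|\lambda|^2K,\quad
B_\lambda=\lambda\bar\lambda^2B,\quad
C_\lambda=\lambda^2\bar\lambda C,\quad E_\lambda=|\lambda|^4E.\notag
\end{gather}
The vertical constant fields are $D,R,I_1,I_2,J$. In the frame
$(T,H_1,H_2,D,R,I_1,I_2,J)$, the fields $\wh H_k=\omega^{-1}({\sf h}_k)$
have no $T$-component, and the $22$ remaining coefficients of
$\wh T=\omega^{-1}({\sf t})$, $\wh H_1$, $\wh H_2$ are as follows, where
$\xi=1$ if $k=1$ and $\xi=i$ if $k=2$:
\begin{equation}\label{22}
\begin{aligned}
\alpha_{tt}&=|\lambda|^2,\qquad
\alpha_{th_1}+i\alpha_{th_2}=-\lambda\mu,\qquad
\alpha_{h_kh_1}+i\alpha_{h_kh_2}=\lambda\xi,\\
\alpha_{h_kd}+i\alpha_{h_kr}&=(P_\lambda-4i\bar\mu)\xi-2i\mu\bar\xi,\\
\alpha_{h_ki_1}+i\alpha_{h_ki_2}
&=(iK_\lambda-\bar\nu)\xi+\mu(\ov{P_\lambda}+2i\mu)\bar\xi,\\
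\alpha_{h_kj}&=2\Re\big[(\bar\nu P_\lambda-C_\lambda-2\bar\mu K_\lambda
-2i\bar\mu\bar\nu)\xi\big],\\
\alpha_{td}+i\alpha_{tr}&=iK_\lambda-\mu P_\lambda-2e+3i|\mu|^2,\\
\alpha_{ti_1}+i\alpha_{ti_2}
&=-B_\lambda-2i\mu K_\lambda-|\mu|^2(\ov{P_\lambda}+2i\mu),\\
\alpha_{tj}&=-E_\lambda+2\Re\big[\mu(C_\lambda+2i\ov{B_\lambda}
-\bar\nu P_\lambda)\big]+6|\mu|^2K_\lambda+3|\mu|^4-4e^2.
\end{aligned}
\end{equation}
The curvature function
$\kappa({\sf x},{\sf y})=\omega([\omega^{-1}{\sf x},\omega^{-1}{\sf y}])
-[{\sf x},{\sf y}]$ is
\begin{equation}\label{shape}
\kappa=\sum_{k=1}^2{\sf h}_k^*\wedge{\sf t}^*\otimes
\big(\kappa^{h_kt}_{i_1}{\sf i}_1+\kappa^{h_kt}_{i_2}{\sf i}_2
+\kappa^{h_kt}_j{\sf j}\big),
\end{equation}
with
\begin{gather}
\label{k4}
\begin{aligned}
\kappa^{h_1t}_{i_1}=-\kappa^{h_2t}_{i_2}
&=\mathbf\Delta_1(d^4-c^4)-2\mathbf\Delta_4(c^3d+cd^3),\\
\kappa^{h_1t}_{i_2}=\kappa^{h_2t}_{i_1}
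&=\mathbf\Delta_4(d^4-c^4)+2\mathbf\Delta_1(c^3d+cd^3),
\end{aligned}\\
\label{k5}
\kappa^{h_1t}_j=\wh H_1\kappa^{h_2t}_{i_2}-\wh H_2\kappa^{h_1t}_{i_2},
\qquad
\kappa^{h_2t}_j=-\wh H_1\kappa^{h_2t}_{i_1}+\wh H_2\kappa^{h_1t}_{i_1},
\end{gather}
where, writing $S=H_1\Phi_1+H_2\Phi_2$,
\begin{align*}
384\,\mathbf\Delta_1={}&H_1H_1H_1\Phi_1-H_2H_2H_2\Phi_2
+11H_1H_2H_1\Phi_2-11H_2H_1H_2\Phi_1\\
&+\Phi_1(3H_2H_2\Phi_1-6H_1H_2\Phi_2-3H_1H_1\Phi_1)\\
&-\Phi_2(3H_1H_1\Phi_2-6H_2H_1\Phi_1-3H_2H_2\Phi_2)
+S(H_2\Phi_2-H_1\Phi_1+2\Phi_1^2-2\Phi_2^2),\\
384\,\mathbf\Delta_4={}&5H_1H_2H_2\Phi_2+5H_2H_1H_1\Phi_1
-3H_2H_1H_2\Phi_2-3H_1H_2H_1\Phi_1\\
&+\Phi_1(4H_1H_1\Phi_2-7H_2H_1\Phi_1-3H_2H_2\Phi_2)\\
&+\Phi_2(4H_2H_1\Phi_2-7H_1H_2\Phi_2-3H_1H_1\Phi_1)
+S(4\Phi_1\Phi_2-2H_1\Phi_2).
\end{align*}
The form $\omega$ and the coefficients \eqref{k4} are continuous. The
coefficients \eqref{k5} are distributions, and are continuous when
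$\varphi\in\mathcal C^7$.
\end{Theorem}

This is Theorem 1.1 of \cite{AMS}, with pairs of real formulas merged
into complex ones and with the following corrections.
\begin{itemize}
\item In \cite{AMS} all of $\kappa$ is said to be continuous. For
$\varphi\in\mathcal C^6$ this can fail for \eqref{k5}; see the example in
\S\ref{hom5}, and compare \cite[\S1]{KZ}.
\item The terms $(H_2\Phi_2)^2-(H_1\Phi_1)^2$ of $384\,\mathbf\Delta_1$
are printed there as $2\Phi_2H_2\Phi_2-2\Phi_1H_1\Phi_1$. They are correct
in the first expression for $\mathbf\Delta_1$ in \cite[\S9]{AMS}.
Likewise, $H_k(\Phi_k^2)$ in the printed $\alpha_{tj}$ stands for
$(H_k\Phi_k)^2$.
\item There are slips in the recursion for $m=2,3$, and stray or missing
signs, factors or parentheses in $\alpha_{td}$, $\alpha_{tr}$,
$\alpha_{h_2i_1}$, $\alpha_{ti_2}$, $\alpha_{h_1j}$, $\alpha_{h_2j}$.
\end{itemize}
The sign of $\kappa$ is the one used in \cite[\S\S1 and 9]{AMS}.

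The proof in \cite{AMS} (see also \cite{MS1}) follows Ezhov, McLaughlin
and Schmalz \cite{EMS}. It solves $110$ equivariance equations by
computer and then normalizes a curvature that depends on eight variables.
It also computes a second cohomology, and the free Lie algebra on two
generators up to length six. The other route to explicit formulas is
Cartan's equivalence method \cite{Ca,Ja,NS,MS2}, which builds the bundle
by absorption and prolongation. Equivariance, and the comparison with
Tanaka's normalization \cite{Ta}, are then further steps.

The proof below rests on two small computations, each of which is used
several times. One is a conjugation of $3\times3$ matrices
(Lemma~\ref{gauge}). It gives the left-invariant fields, the choice of a
gauge, the fibre dependence of the curvature and the $22$ coefficients.
The other is a triangular system on $M$ (\S\S\ref{hom1}--\ref{hom4}). It
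gives existence, and it takes the place of cohomology in the proof of
uniqueness. Uniqueness in turn gives (B). No prolongation, general
existence theorem or machine computation is used.

Only this arrangement is claimed as new. The matrix model, the structure
equations, the coframe containing $\dd z$ and a closed formula for the
complex invariant go back to Cartan \cite{Ca}; see \cite{Ja,NS}. The
notation $P$, and the identification of that invariant with a multiple of
$\mathbf\Delta_1+i\mathbf\Delta_4$, are in \cite{MS2}. Describing a Cartan
connection by a form on the base is standard \cite{Sh}. The closest
computations on the base are those of Bryant \cite{Br}, who uses another
coframe and takes the connection from the equivalence method, and of
\v{C}ap \cite{Cap}, who treats left-invariant structures on ${\rm SU}(2)$.
Reading normality as orthogonality comes from Kostant \cite{Ko} and
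Tanaka \cite{Ta}. Comparing two connections in the lowest homogeneity
where they differ is the usual device of the general theory
\cite[\S3.1]{CS}.

\section{Symmetries of the Heisenberg Sphere as Matrices}

\subsection{The matrix model}\label{model}
For $\tau,\gamma\in\R$ and $\zeta,\alpha,\beta\in\C$, consider modulo
scalar matrices
\begin{equation}\label{matrix}
X=\begin{pmatrix}\bar\alpha&\beta&-\gamma\\
2i\bar\zeta&0&-2i\bar\beta\\ \tau&\zeta&-\alpha\end{pmatrix}.
\end{equation}
Let ${\rm PGL}_3(\C)$ act projectively on the rows $(w,z,1)$. This is a
right action, so passing to generators is a homomorphism of Lie algebras.
With $F=\alpha+2i\bar\beta z+\gamma w$, the generator attached to $X$ is
\[
{\sf X}=(\zeta+\beta w+zF)\,\partial_z
+(\tau+2i\bar\zeta z+\bar\alpha w+wF)\,\partial_w.
\]
It satisfies $({\sf X}+\ov{\sf X})(v-|z|^2)=2\Re F\cdot(v-|z|^2)$, so its
real part is tangent to $\mathbb H^3$. Its coordinates on
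${\sf t},{\sf h}_1,{\sf h}_2,{\sf d},{\sf r},{\sf i}_1,{\sf i}_2,{\sf j}$
are $\tau,\Re\zeta,\Im\zeta,\Re\alpha,\Im\alpha,\Re\beta,\Im\beta,\gamma$.
From now on $\g$ denotes the space of the matrices \eqref{matrix}. We show
in \S\ref{conclusion} that $\mathbb H^3$ has no other symmetries.

Let $\varpi=(\tau,\zeta,\alpha,\beta,\gamma)$ be a $\g$-valued $1$-form.
Multiply out $\Omega=\dd\varpi+\varpi\wedge\varpi$ and subtract the central
entry from the diagonal. The result again has the shape \eqref{matrix},
with components
\begin{equation}\label{str}
\begin{aligned}
\Omega^\tau&=\dd\tau-(\alpha+\bar\alpha)\wedge\tau
+2i\,\zeta\wedge\bar\zeta,\\
\Omega^\zeta&=\dd\zeta-\alpha\wedge\zeta+\tau\wedge\beta,\\
\Omega^\alpha&=\dd\alpha+\tau\wedge\gamma+4i\,\zeta\wedge\bar\beta
+2i\,\bar\zeta\wedge\beta,\\
\Omega^\beta&=\dd\beta+\bar\alpha\wedge\beta+\zeta\wedge\gamma,\\
\Omega^\gamma&=\dd\gamma+(\alpha+\bar\alpha)\wedge\gamma
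+2i\,\beta\wedge\bar\beta.
\end{aligned}
\end{equation}
So $\g$ is a Lie algebra. Its bracket is the quadratic part of
\eqref{str}, and this is the table in (B).

\subsection{Normality as orthogonality}
The automorphism $\sigma X=-G^{-1}X^*G$, with $G={\rm diag}(2,1,2)$, sends
$(\tau,\zeta,\alpha,\beta,\gamma)$ to
$(\gamma,-i\beta,-\bar\alpha,i\zeta,\tau)$. It exchanges
$\g_-=\g_{-2}\oplus\g_{-1}$ and $\g_+=\g_1\oplus\g_2$. Since $\g$ is a real
form of $\mathfrak{pgl}_3(\C)$, its Killing form is
${\rm Kil}(X,Y)=6\,{\rm tr}XY-2\,{\rm tr}X\,{\rm tr}Y$, and
\[
-{\rm Kil}(X,\sigma X)=6\tau^2+24|\zeta|^2+12(\Re\alpha)^2
+4(\Im\alpha)^2+24|\beta|^2+6\gamma^2 .
\]
This positive definite form induces one on $\Lambda^2\g_-^*\otimes\g$, for
which different homogeneities are orthogonal. The coboundary of a linear
map $\psi\colon\g_-\to\g$ is
\[
\partial\psi({\sf x},{\sf y})=[{\sf x},\psi{\sf y}]-[{\sf y},\psi{\sf x}]
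-\psi[{\sf x},{\sf y}].
\]
The codifferential $\partial^*$ is by definition minus the Killing
transpose of the corresponding operator for $\g_+$. The coboundaries of
$\g_+$ are the images under $\sigma$ of those of $\g_-$. Therefore
\begin{equation}\label{perp}
\partial^*\kappa=0\iff\kappa\text{ is orthogonal to every }\partial\psi .
\end{equation}

\section{The Initial Frame and Its Bracket Relations}

\subsection{Proof of (A)}
Write $[H_1,H_2]=g\,\partial_u$ and $\Sigma=H_1^2+H_2^2$. The definitions
give $H_1u=H_2\varphi$ and $H_2u=-H_1\varphi$, hence $g=-\Sigma\varphi$ and
$\Sigma u=g\varphi_u$. Since
$\Lambda_1^2+\Lambda_2^2=\Delta(\varphi_x^2+\varphi_y^2)$, the chain rule
gives $\Sigma\varphi=-\Upsilon/\Delta+\varphi_u\Sigma u$. Thus
$g=\Upsilon/\Delta^2$, and $g(0)=-4$. Next,
\[
[H_k,T]=\Big(\frac{H_k\Upsilon}{\Upsilon}-2\frac{H_k\Delta}{\Delta}
-\partial_u\frac{\Lambda_k}{\Delta}\Big)T=\Phi_kT,
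\qquad\Phi_k\in\mathcal C^3 .
\]
The formula for iterated brackets follows from
$[H_k,fT]=(H_kf+\Phi_kf)T$. The recursion is the quotient rule for
$H_k\big(A/(\Delta^2\Upsilon)^m\big)$. By the Jacobi identity,
$(H_1\Phi_2-H_2\Phi_1)T=[[H_1,H_2],T]=0$. Finally, the operators
\[
\mathcal R_k=[H_k,[H_1,H_2]]-\Phi_k[H_1,H_2]
\]
are zero. Expanding the commutators and using $H_2\Phi_1=H_1\Phi_2$, we get
\[
{\rm I}=\mathcal R_2\Phi_1,\qquad{\rm II}=-\mathcal R_1\Phi_2,\qquad
{\rm III}=-\mathcal R_1\Phi_1,\qquad{\rm IV}=-\mathcal R_2\Phi_2 .
\]
This proves (A).\qed

\subsection{Complex form of the relations}
We have $[L,\ov L]=2iT$, $[L,T]=PT$ and $\ov LP=L\ov P=S/4$. Hence, as
operators,
\begin{equation}\label{comm}
[\nabla,\ov\nabla]=2iT,\qquad\nabla T=TL .
\end{equation}
Let $(\dd z,\dd\bar z,\theta)$ be the coframe dual to $(L,\ov L,T)$. Every
complex $1$-form $\eta$ satisfies
\begin{equation}\label{deta}
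\begin{gathered}
\dd\eta(L,\ov L)=L\,\eta(\ov L)-\ov L\,\eta(L)-2i\,\eta(T),\\
\dd\eta(L,T)=\nabla\eta(T)-T\eta(L),\qquad
\dd\eta(\ov L,T)=\ov\nabla\eta(T)-T\eta(\ov L).
\end{gathered}
\end{equation}

\section{Cartan Connections Read on the Base}

\subsection{One conjugation}
Let $H$ consist of the matrices $h={\rm diag}(1/\bar\lambda,1,\lambda)\cdot n$,
where
\[
n=\exp(a\,{\sf i}_1+b\,{\sf i}_2+2e\,{\sf j})
=\begin{pmatrix}1&\mu&-\nu\\0&1&-2i\bar\mu\\0&0&1\end{pmatrix},\qquad
n^{-1}=\begin{pmatrix}1&-\mu&\bar\nu\\0&1&2i\bar\mu\\0&0&1\end{pmatrix}.
\]
It is a connected group with Lie algebra $\g_0\oplus\g_+$. For an
$H$-valued function $h$, put $\varpi^h=h^{-1}\varpi h+h^{-1}\dd h$. The
curvature of $\varpi^h$ is $h^{-1}\Omega h$.

\begin{Lemma}\label{gauge}
Let $(\tau_1,\zeta_1,\alpha_1,\beta_1,\gamma_1)
=\big(\tau/|\lambda|^2,\ \zeta/\lambda,\ \alpha-\dd\lambda/\lambda,\
\bar\lambda\beta,\ |\lambda|^2\gamma\big)$. Then
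\begin{align*}
\tau^h&=\tau_1,\qquad\zeta^h=\zeta_1+\mu\tau_1,\\
\alpha^h&=\alpha_1+4i\bar\mu\zeta_1+2i\mu\bar\zeta_1+(2e+3i|\mu|^2)\tau_1,\\
\beta^h&=\beta_1+\dd\mu+\mu\bar\alpha_1-2i\mu^2\bar\zeta_1
+\bar\nu(\zeta_1+\mu\tau_1),\\
\gamma^h&=\gamma_1+2\,\dd e+|\nu|^2\tau_1
+2\Re\big[\bar\nu\alpha_1+i\bar\mu(\dd\mu+2\beta_1+2\bar\nu\zeta_1)\big].
\end{align*}
\end{Lemma}

\begin{proof}
The diagonal factor turns $\varpi$ into
$\varpi_1=(\tau_1,\dots,\gamma_1)$. Next,
\[
\varpi_1n+\dd n=\begin{pmatrix}
\bar\alpha_1&\beta_1+\mu\bar\alpha_1+\dd\mu&
-\gamma_1-\nu\bar\alpha_1-2i\bar\mu\beta_1-\dd\nu\\
2i\bar\zeta_1&2i\mu\bar\zeta_1&-2i(\bar\beta_1+\nu\bar\zeta_1+\dd\bar\mu)\\
\tau_1&\zeta_1+\mu\tau_1&-\alpha_1-2i\bar\mu\zeta_1-\nu\tau_1
\end{pmatrix}.
\]
Multiply on the left by $n^{-1}$. Then $\tau^h,\zeta^h,\beta^h,-\gamma^h$
are the entries $(3,1)$, $(3,2)$, $(1,2)$, $(1,3)$, and $\alpha^h$ is the
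entry $(2,2)$ minus the entry $(3,3)$.
\end{proof}

For $\varpi=0$ the lemma gives the Maurer-Cartan form of $H$:
\[
\alpha=-\dd\lambda/\lambda,\qquad\beta=\dd\mu+\mu\bar\alpha,\qquad
\gamma=2\,\dd e+2\Re(\bar\nu\alpha+i\bar\mu\,\dd\mu).
\]
The dual frame is $D,R,I_1,I_2,J$, as stated in (C).

\subsection{Adapted, regular and normal connections}\label{defs}
A \emph{Cartan connection} on $\mathcal P=M\times H$ is an $H$-equivariant
$\g$-valued $1$-form $\omega$ that restricts to the Maurer-Cartan form on
the fibres and is invertible at each point. The first two conditions say
that $\omega=\varpi^h$, where $\varpi$ is a $\g$-valued form on $M$ and $h$
is the fibre coordinate. The third says that $(\tau,\zeta,\bar\zeta)$ is a
coframe on $M$. Then
\begin{equation}\label{kappa}
\kappa({\sf x},{\sf y})
=-(h^{-1}\Omega h)(\omega^{-1}{\sf x},\omega^{-1}{\sf y}).
\end{equation}
The connection is \emph{regular} if $\kappa$ has only positive
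homogeneities, and \emph{normal} if $\partial^*\kappa=0$.

Give $\tau,\zeta,\alpha,\beta,\gamma$ the weights $-2,-1,0,1,2$, and give
$L,\ov L,T$ the weights $1,1,2$. The \emph{homogeneity} of a coefficient is
the sum of the weights in it. For instance, $\beta(T)$ and
$\Omega^\alpha(L,T)$ have homogeneity $3$. We call the connection
\emph{adapted} to $M$ if
\begin{itemize}
\item it induces the CR structure of $M$, that is,
$\tau(L)=\zeta(\ov L)=0$;
\item the coefficients of $\varpi$ of homogeneity $m\geqslant0$ are
$\mathcal C^{4-m}$.
\end{itemize}
The second condition only fixes a smoothness class. It makes every
curvature coefficient of homogeneity at most $4$ continuous. The remaining
coefficient $\Omega^\gamma(L,T)$ and its conjugate are distributions. They
play no role in \eqref{perp}, because no $1$-cochain has homogeneity $5$.

\subsection{Choice of a gauge}
Call an adapted form $\varpi$ \emph{reduced} if
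\[
\tau=\theta,\qquad\zeta=\dd z,\qquad\Re\alpha(T)=0 .
\]
For a reduced form, $T,H_1,H_2$ correspond to
${\sf t},{\sf h}_1,{\sf h}_2$, and $\kappa=-\Omega$ along $h=1$.

\begin{Lemma}\label{reduce}
If $\varpi$ is adapted and regular, there is exactly one map
$h\colon M\to H$ such that $\varpi^h$ is reduced.
\end{Lemma}

\begin{proof}
We have $\tau=f\theta$ with $f\ne0$, and regularity gives
$0=\Omega^\tau(L,\ov L)=2i(|\zeta(L)|^2-f)$. By Lemma~\ref{gauge}, the
conditions $\tau^h=\theta$ and $\zeta^h=\dd z$ hold exactly for
$\lambda=\zeta(L)$ and $\mu=-\zeta(T)/\lambda$. Since $\Re\alpha^h(T)-2e$
does not involve $e$, the third condition determines $e$. The functions
$\lambda,\mu,e$ are $\mathcal C^4,\mathcal C^3,\mathcal C^2$ respectively,
so the formulas of Lemma~\ref{gauge} show that $\varpi^h$ is adapted.
\end{proof}

\section{Construction of the Normal, Regular Connection}

Let $\varpi$ be reduced. For the moment, regard
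\[
K=i\alpha(T),\qquad B=\beta(T),\qquad C=\gamma(L),\qquad E=\gamma(T)
\]
as unknowns, with $K$ and $E$ real. We evaluate \eqref{str} by means of
\eqref{deta}. Up to conjugation, every curvature coefficient of homogeneity
at most $4$ is listed below.

\subsection{Homogeneities 0 and 1}\label{hom1}
We have
\[
\Omega^\tau(L,\ov L)=0,\qquad\Omega^\zeta(L,\ov L)=\alpha(\ov L),\qquad
\Omega^\tau(L,T)=-P-\alpha(L)-\ov{\alpha(\ov L)} .
\]
These vanish exactly when $\alpha=-P\,\dd z-iK\theta$.

\subsection{Homogeneity 2}
The coefficients $\Omega^\zeta(\ov L,T)=-\beta(\ov L)$ and
$\Omega^\zeta(L,T)=-iK-\beta(L)$ vanish exactly when
$\beta=-iK\,\dd z+B\theta$. Then
\[
\Omega^\alpha(L,\ov L)=\ov LP-2K-4K-2K .
\]
This vanishes exactly for $K=\frac18\ov LP=S/32$, which is indeed real.

\subsection{Homogeneity 3}
Here
\begin{align*}
\Omega^\alpha(L,T)&=TP-i\nabla K-C+4i\ov B,\\
\Omega^\alpha(\ov L,T)=-\Omega^\beta(L,\ov L)&=-i\ov\nabla K-\ov C+2iB .
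\end{align*}
The second line vanishes when $C=i\nabla K-2i\ov B$, and the first then
equals $TP-2i\nabla K+6i\ov B$. So the only solution is the pair $B,C$ of
\eqref{KBCE}.

\subsection{Homogeneity 4}\label{hom4}
We find
\begin{align*}
\Omega^\gamma(L,\ov L)&=2i\big(K^2+\Im\nabla\ov C-E\big),\\
\Omega^\beta(L,T)&=\nabla B+iTK-K^2+E,\\
\Omega^\beta(\ov L,T)&=(\ov L-2\ov P)B=:Q .
\end{align*}
The first coefficient vanishes exactly for the $E$ of \eqref{KBCE}. The
second then vanishes too. Indeed, \eqref{comm} gives $\nabla T\ov P=8TK$
and $\nabla\ov\nabla K=3N+iTK$ with $N$ real, whence
\[
\nabla B=N-iTK,\qquad\nabla\ov C=3TK-iN .
\]
Since $P\in\mathcal C^3$, $K\in\mathcal C^2$, $B,C\in\mathcal C^1$ and
$E\in\mathcal C^0$, we have proved the following.

\begin{Proposition}\label{solve}
The form $\varpi$ with components
\[
\tau=\theta,\quad\zeta=\dd z,\quad\alpha=-P\,\dd z-iK\theta,\quad
\beta=-iK\,\dd z+B\theta,\quad\gamma=C\,\dd z+\ov C\,\dd\bar z+E\theta
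\]
is reduced, and its curvature satisfies
\[
\Omega^\tau=\Omega^\zeta=\Omega^\alpha=0,\qquad
\Omega^\beta=Q\,\dd\bar z\wedge\theta,\qquad\Omega^\gamma\wedge\theta=0 .
\]
Let $m\leqslant4$. A reduced form whose curvature agrees with $\Omega$ in
homogeneities $\leqslant m$ agrees with $\varpi$ in homogeneities
$\leqslant m$.\qed
\end{Proposition}

From now on $\varpi$ is this form, and $\omega=\varpi^h$ is the Cartan
connection it defines on $\mathcal P$.

To return to real notation, put $W_k=(H_k-\Phi_k)S$. Then
$64\nabla K=W_1-iW_2$ and $8TP=U_1-iU_2$. Hence $192B=B_1+iB_2$, where
\begin{align*}
B_1&=W_1+4U_2=H_1H_1\Phi_1+5H_1H_2\Phi_2-4H_2H_1\Phi_2-\Phi_1S,\\
B_2&=W_2-4U_1=H_2H_2\Phi_2+5H_2H_1\Phi_1-4H_1H_1\Phi_2-\Phi_2S .
\end{align*}
Expanding, and using only $H_2\Phi_1=H_1\Phi_2$, we obtain
\begin{align*}
384\Re Q&=(H_1-2\Phi_1)B_1-(H_2-2\Phi_2)B_2
=384\,\mathbf\Delta_1+5({\rm I}-{\rm II}),\\
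384\Im Q&=(H_2-2\Phi_2)B_1+(H_1-2\Phi_1)B_2
=384\,\mathbf\Delta_4+4({\rm III}-{\rm IV}).
\end{align*}
So $Q=\mathbf\Delta_1+i\mathbf\Delta_4$ by (A).

\subsection{Curvature on the bundle, and homogeneity 5}\label{hom5}
In this subsection $\tau,\dots,\gamma$ and $\Omega$ refer to $\omega$.
Lemma~\ref{gauge}, with $\dd\lambda,\dd\mu,\dd e$ omitted, describes
conjugation by $h$. It gives
\[
\Omega^\tau=\Omega^\zeta=\Omega^\alpha=0,\qquad
\Omega^\beta=Q_\lambda\,\bar\zeta\wedge\tau,\qquad
\Omega^\gamma\wedge\tau=0,\qquad
\text{where }Q_\lambda=\lambda\bar\lambda^3Q .
\]
By \eqref{kappa} this proves \eqref{shape}, with
$\kappa^{h_kt}_{i_1}+i\kappa^{h_kt}_{i_2}=-Q_\lambda\bar\xi$. Since
$\lambda\bar\lambda^3=c^4-d^4-2i(c^3d+cd^3)$, this is \eqref{k4}.

As $\kappa$ has only homogeneities $4$ and $5$, the connection is regular.
The $1$-cochains of homogeneity $\geqslant4$ are the multiples of
${\sf t}^*\otimes{\sf j}$, and
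\[
\partial({\sf t}^*\otimes{\sf j})
={\sf h}_1^*\wedge{\sf t}^*\otimes{\sf i}_1
+{\sf h}_2^*\wedge{\sf t}^*\otimes{\sf i}_2
-4\,{\sf h}_1^*\wedge{\sf h}_2^*\otimes{\sf j}.
\]
The scalar product of this cochain with $\kappa$ is a multiple of
$\kappa^{h_1t}_{i_1}+\kappa^{h_2t}_{i_2}=0$. By \eqref{perp}, $\omega$ is
normal.

Since $\Omega^\zeta=\Omega^\alpha=0$, the $\beta$-component of the Bianchi
identity reads
\[
\dd\Omega^\beta=-\bar\alpha\wedge\Omega^\beta-\zeta\wedge\Omega^\gamma .
\]
It holds in the sense of distributions, by smooth approximation, because
$\gamma$ is continuous and $\tau,\zeta,\alpha,\beta$ are $\mathcal C^1$.
Evaluate it on $(\wh H_1,\wh H_2,\wh T)$. The form $\alpha$ vanishes on
these three fields, and
$\dd(\bar\zeta\wedge\tau)=(\alpha+2\bar\alpha)\wedge\bar\zeta\wedge\tau$.
What remains is
\[
\kappa^{h_1t}_j+i\kappa^{h_2t}_j=(\wh H_1-i\wh H_2)Q_\lambda ,
\]
which is \eqref{k5}. If $\varphi\in\mathcal C^7$, then $Q\in\mathcal C^1$
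and this function is continuous.

It need not be continuous if $\varphi$ is only $\mathcal C^6$. Take
$\varphi=x^2+y^2+f(x)$ with $f=|x|^{13/2}$. Then $\Phi_1=f'''/(4+f'')$,
$\Phi_2=0$, and $384Q-\Phi_1'''$ is $\mathcal C^1$. Up to a continuous
term, $(\wh H_1-i\wh H_2)Q_\lambda$ equals $\lambda^2\bar\lambda^3Q'(x)$,
which grows like $|x|^{-1/2}$.

\subsection{The 22 coefficients}
Let $V$ be the $M$-component of $\wh H_k$ or of $\wh T$. It is determined
by the values $(\tau^h,\zeta^h)(V)=(0,\xi)$ or $(1,0)$ respectively. By
Proposition~\ref{solve}, the forms
$(\tau_1,\zeta_1,\alpha_1,\beta_1,\gamma_1)$ therefore take on $V$ the
values
\begin{align*}
&\big(0,\ \xi,\ -P_\lambda\xi,\ -iK_\lambda\xi,\ 2\Re(C_\lambda\xi)\big)
&&\text{for }\wh H_k,\\
&\big(1,\ -\mu,\ \mu P_\lambda-iK_\lambda,\ B_\lambda+i\mu K_\lambda,\
E_\lambda-2\Re(\mu C_\lambda)\big)&&\text{for }\wh T .
\end{align*}
The first line of \eqref{22} lists $\theta(V)=|\lambda|^2\tau_1(V)$ and
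$\dd z(V)=\lambda\zeta_1(V)$. The vertical component must cancel the part
of $\omega(V)$ in $\g_0\oplus\g_+$, so its coefficients are $-\alpha^h(V)$,
$-\beta^h(V)$ and $-\gamma^h(V)$. Substituting the two rows above in
Lemma~\ref{gauge}, with $\dd\lambda=\dd\mu=\dd e=0$, gives the other six
lines of \eqref{22}.

The long real expressions of \cite{AMS} are obtained by inserting in
\eqref{22} the values $32K=S$, $192B=B_1+iB_2$, and
\begin{align*}
192\,C&=(W_2+8U_1)+i(W_1-8U_2),\\
384\,(K^2-E)&=(H_1-\Phi_1)(W_1-8U_2)+(H_2-\Phi_2)(W_2+8U_1).
\end{align*}

\subsection{Uniqueness}
By Lemma~\ref{reduce}, it suffices to show that a reduced form $\varpi'$
defining a normal connection equals $\varpi$. Suppose that
$\chi=\varpi'-\varpi$ is not identically zero. Let $m\in\{1,2,3,4\}$ be its
lowest homogeneity, and let $\psi$ be its part of homogeneity $m$, regarded
at each point as a map $\g_-\to\g$. For $X,Y\in\{T,H_1,H_2\}$,
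\begin{align*}
(\Omega'-\Omega)(X,Y)={}&[\varpi X,\chi Y]-[\varpi Y,\chi X]-\chi[X,Y]\\
&+X(\chi Y)-Y(\chi X)+[\chi X,\chi Y].
\end{align*}
The second line contributes only to homogeneities $>m$. So do the part of
$\varpi$ in $\g_0\oplus\g_+$ and the brackets $[H_k,T]=\Phi_kT$. Hence
\[
\Omega'-\Omega=\partial\psi+(\text{terms of homogeneity}>m).
\]
By \eqref{perp}, both curvatures are orthogonal to $\partial\psi$.
Therefore $\partial\psi=0$, and $\Omega'$ agrees with $\Omega$ in
homogeneities $\leqslant m$. Proposition~\ref{solve} gives $\psi=0$, a
contradiction. This completes the proof of (C).\qed

\subsection{Conclusion}\label{conclusion}
A biholomorphism between two hypersurfaces pulls an adapted, regular,
normal connection back to one of the same kind. By uniqueness it has
exactly one lift to the bundles that preserves $\omega$. So $\omega$ is
invariantly attached to $M$.

It remains to finish (B). Let ${\sf X}$ be a holomorphic field whose real
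part is tangent to a connected open piece of $\mathbb H^3$. Its local flow
lifts to a flow preserving $\omega$, which is smooth by the formulas in the
proof of Lemma~\ref{reduce}. The generator of the lifted flow commutes with
the eight constant fields. On a connected manifold, a field that commutes
with a frame is determined by its value at one point, so these generators
lie in a space of dimension at most $8$. Linearly independent fields
${\sf X}$ have linearly independent lifts, because a holomorphic field that
vanishes on a real hypersurface is zero. The eight fields of \S\ref{model}
are therefore a basis. This proves (B), and with it Theorem~\ref{main}.\qed

\end{document}
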